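\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=black,urlcolor=black,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\restr}{\mathord{\upharpoonright}}

\title[Monotone Bases in Computable Banach Spaces]
{Monotone Bases in Computable Banach Spaces}
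\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03D78; Secondary 03D25, 46B15, 46B28, 46E30}
\keywords{Computable Banach spaces, Schauder bases, bounded approximation
property, Lebesgue spaces}

\begin{document}

\begin{abstract}
A computable Banach space with a monotone Schauder basis need not have a
computable Schauder basis. This answers a question of Bosserhoff. For every
c.e.\ set $A$ we construct a computable uniformly convex space with an
$A$-computable $1$-unconditional basis such that every basis of every
computable isomorphic copy computes $A$. We also prove that a basis of a
space isomorphic to an infinite-dimensional $L^p$-space computes $p$.
Hence $L^p[0,1]$ is itself a counterexample whenever $p\in(1,2)$ is
right-c.e.\ and not computable. In both cases an effective form of the
bounded approximation property already fails.
\end{abstract}

\maketitle

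\section{Introduction}

A Schauder basis turns a Banach space into a space of sequences. Vectors
acquire coordinates, operators become matrices, and an infinite-dimensional
problem can be attacked through its finite sections. Bases are therefore
a natural hypothesis in computable analysis; the effective theory of
compact operators of Brattka and Dillhage \cite{BD}, for instance, is
developed for spaces with computable bases. Enflo \cite{Enflo} showed that
a separable Banach space need not have a basis at all. The effective
problem begins one step later: if a space is given by an algorithm and is
known to have a basis, can an algorithm find one?

The algorithm that gives the space carries much less information than a
basis. In the framework of Pour-El and Richards \cite{PER}, a
\emph{computable presentation} of $X$ is a sequence with dense linear span
whose rational linear combinations have uniformly computable norms. Such a
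sequence reveals the geometry of each of its finite spans, but not how
these spans sit inside the whole space. A subspace that looks well
complemented at one stage may turn out later to be badly complemented.
The first negative result is due to Bosserhoff.

\begin{theorem}[Bosserhoff \cite{Bosserhoff}]\label{thm:bosserhoff}
There is a computable Banach space that has a Schauder basis but no
computable Schauder basis.
\end{theorem}

His space is assembled from finite-dimensional subspaces of Davie's space
without the approximation property \cite{Davie}, and the construction does
not supply a monotone basis. A basis is \emph{monotone} if its partial-sum
projections have norm one. Classically this is a mild requirement, since
every basis becomes monotone under an equivalent norm. That norm is defined
from the basis, however, and need not be computable. This left the
following problem, which is among the open questions collected by Downey,
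Greenberg, and Qian \cite{DGQ}.

\begin{question}[Bosserhoff]\label{question:monotone}
Suppose that a computable Banach space has a monotone Schauder basis. Must
it have a computable Schauder basis?
\end{question}

There is a second issue. Theorem~\ref{thm:bosserhoff} concerns one
presentation of one norm. One could still hope to recover a computable
basis by choosing a better presentation, or by first passing to an
equivalent norm. Our main theorem answers Question~\ref{question:monotone}
and rules out both remedies. Throughout, $\F$ is either $\R$ or $\C$.

\begin{theorem}\label{thm:main}
For every c.e.\ set $A$ there is a uniformly convex Banach space $X_A$
over $\F$ with a computable presentation and the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item In this presentation, $X_A$ has an $A$-computable $1$-unconditional
basis. In particular, $X_A$ has a monotone basis.
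\item Let $D\subseteq\N$. If a Banach space isomorphic to $X_A$ has a
$D$-computable presentation with a $D$-computable Schauder basis, then
$A\le_T D$.
\end{enumerate}
\end{theorem}

Thus, for noncomputable $A$, no computable Banach space isomorphic to $X_A$
has a computable basis. Moreover, every c.e.\ degree is the least degree of
a basis of some computable Banach space.

We next turn to the classical spaces. McNicholl \cite{McNicholl} proved
that if $p\ge2$, then $p$ is computable whenever an $L^p$-space of
dimension at least two is computably presentable. Xie and Zhao recently
showed that this fails below $2$. Recall that a real $p$ is
\emph{right-c.e.}\ if the set of rationals greater than $p$ is c.e.

\begin{theorem}[Xie--Zhao \cite{XZ}]\label{thm:xz}
If $p\in(1,2)$ is right-c.e., then $L^p([0,1];\F)$ has a computable
presentation.
\end{theorem}

So a presentation of $L^p[0,1]$ can conceal the exponent. We prove that a
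basis cannot, even after renorming.

\begin{theorem}\label{thm:exponent}
Let $1<p<\infty$ and $D\subseteq\N$. If a Banach space isomorphic to an
infinite-dimensional $L^p$-space has a $D$-computable presentation with a
$D$-computable Schauder basis, then $p$ is $D$-computable.
\end{theorem}

The Haar system is a monotone basis of $L^p[0,1]$. We therefore obtain a
second answer to Question~\ref{question:monotone}, in which the space is
classical.

\begin{corollary}\label{cor:lp}
Let $p\in(1,2)$ be right-c.e. Then $L^p[0,1]$ is computably presentable,
and in each of its computable presentations an oracle computes a Schauder
basis if and only if it computes $p$.
\end{corollary}

Both theorems rest on a difference between subspaces and complemented
subspaces. For $1<t<q<2$, the space $\ell^q_N$ embeds almost isometrically
into $\ell^t_M$ when $M$ is large, but no such copy is well complemented
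once $N$ is large. A presentation can therefore lower an exponent at a late
stage without contradicting the norm estimates it has already announced.
This device comes from the varying-exponent construction in \cite{XZ}; we
need only one step of it in each summand of $X_A$. A basis, on the other
hand, certifies that particular copies of $\ell^q_N$ \emph{are} well
complemented, and so reveals that the exponent will not be lowered. The
argument uses only an effective form of the bounded approximation property,
and we prove both theorems under that weaker hypothesis.

Section~\ref{sec:preliminaries} fixes the terminology and states the
classical results we use. Section~\ref{sec:complemented} shows how to
enumerate complemented copies of $\ell^q_N$ and gives the estimates that
exclude them. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:construction}. Section~\ref{sec:lebesgue} proves
Theorem~\ref{thm:exponent} and determines which Lebesgue spaces have
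computable bases up to isomorphism. Section~\ref{sec:upper} shows that, for
the bounded approximation property, the halting set is the most that can be
coded.

\section{Preliminaries}\label{sec:preliminaries}

Put $\Q_\R=\Q$ and $\Q_\C=\Q+i\Q$. A linear combination or a matrix is
\emph{rational} if its coefficients lie in $\Q_\F$. We write $\ell^q_N$ for
$\F^N$ with the $\ell^q$-norm, $(e_i)_{i<N}$ for its unit vector basis, and
$q'$ for the exponent conjugate to $q$. Duality is expressed by the bilinear
pairing. For an operator $T$, put $m(T)=\inf_{\|x\|=1}\|Tx\|$.

\begin{definition}[Pour-El and Richards \cite{PER}]
Let $D\subseteq\N$. A \emph{$D$-computable presentation} of a Banach space
$Y$ is a sequence $(b_i)_{i\in\N}$ with dense linear span such that the
norms of its rational linear combinations are uniformly $D$-computable
reals. A sequence $(x_i)$ in $Y$ is \emph{$D$-computable} in this
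presentation if $D$ computes, from $i$ and $k$, a rational combination of
the $b_j$ within $2^{-k}$ of $x_i$.
\end{definition}

We omit $D$ when it is computable. By the triangle inequality, a
$D$-computable sequence with dense linear span is itself a $D$-computable
presentation.

The following is a standard consequence of effective compactness; see
\cite{DM}. Indeed, $\|Tx\|_F/\|x\|_E$ is a computable function on the
Euclidean unit sphere, so its maximum and minimum are computable.

\begin{fact}\label{fact:norms}
Let $E$ and $F$ be nonzero finite-dimensional normed spaces, given in
coordinates by algorithms for the norms of rational vectors. From these
algorithms and the matrix of $T:E\to F$ one can compute $\|T\|$ and $m(T)$.
The same holds relative to any oracle.
\end{fact}

A sequence $(x_i)$ is a \emph{Schauder basis} of $Y$ if each $y\in Y$ has a
unique norm-convergent expansion $\sum_ia_ix_i$. The projections
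$y\mapsto\sum_{i<n}a_ix_i$ are then uniformly bounded. The basis is
\emph{$1$-unconditional} if multiplying the coefficients by scalars of
modulus at most one never increases the norm. Such a basis is monotone. A
separable space has the \emph{bounded approximation property} (BAP) if its
identity is the pointwise limit of a bounded sequence of finite-rank
operators. See \cite{AK} for these notions.

\begin{definition}\label{def:ebap}
An infinite-dimensional Banach space $Y$ has the \emph{$D$-effective BAP} if
there are a linearly independent $D$-computable presentation $(b_i)$ of
$Y$, a $D$-computable function $g$ with $g(n)\ge n$, and a constant
$\lambda$ with the following property. Writing $B_n=\spn\{b_i:i<n\}$, for
every $n$ there is a linear map
\[
 T_n:Y\to B_{g(n)},\qquad \|T_n\|\le\lambda,\qquad T_n\restr B_n=\id .
\]
\end{definition}

The operators $T_n$ are not required to be computable. Only a bound on the
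location of their ranges is.

\begin{fact}\label{fact:basis-ebap}
If an infinite-dimensional space $Y$ has a $D$-computable presentation with
a $D$-computable Schauder basis, then $Y$ has the $D$-effective BAP.
\end{fact}

\begin{proof}
Take the basis as $(b_i)$, put $g(n)=n$, and let $T_n$ be the partial-sum
projection onto $B_n$.
\end{proof}

We need two classical theorems. The first is due to Bretagnolle,
Dacunha-Castelle, and Krivine \cite{BDK} in the real case; for the complex
case see Herz \cite{Herz}.

\begin{theorem}\label{thm:stable}
If $1<t<q<2$ and $N\ge1$, then $\ell^q_N$ embeds linearly isometrically
into $L^t([0,1];\F)$.
\end{theorem}

\begin{corollary}\label{cor:search}
Given rationals $1<t<q<2$ and $\eps>0$ and an integer $N\ge1$, one can
effectively find $M$ and a rational matrix $J:\ell^q_N\to\ell^t_M$ with
\[
 1-\eps<m(J)\le\|J\|<1+\eps .
\]
\end{corollary}

\begin{proof}
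Take an isometric embedding into $L^t[0,1]$ and approximate the images of
the $e_i$ by step functions over a common partition. The step functions
over a partition into $M$ intervals form an isometric copy of $\ell^t_M$.
This gives a matrix satisfying the strict inequalities, and hence a
rational one. By Fact~\ref{fact:norms} the inequalities are semidecidable,
so a search finds such a matrix.
\end{proof}

\begin{theorem}[Rosenthal \cite{Rosenthal}; see also \cite{JSZ}]
\label{thm:rosenthal}
There are constants $R_\sigma\ge1$ for $2<\sigma<\infty$, bounded on
bounded sets of $\sigma$, such that every finite family $(\zeta_i)$ of
independent symmetric $\F$-valued random variables satisfies
\[
 \Bigl(\E\Bigl|\sum_i\zeta_i\Bigr|^\sigma\Bigr)^{1/\sigma}
 \le R_\sigma\Bigl[\Bigl(\sum_i\E|\zeta_i|^\sigma\Bigr)^{1/\sigma}
 +\Bigl(\sum_i\E|\zeta_i|^2\Bigr)^{1/2}\Bigr].
\]
\end{theorem}

The complex case follows from the real case by separating real and
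imaginary parts.

\section{Recognizing complemented subspaces}\label{sec:complemented}

For a nonzero finite-dimensional normed space $E$ and a Banach space $Y$,
put
\[
 \gamma(E,Y)=\inf\{\|u\|\,\|v\|:\ u:E\to Y,\ v:Y\to E,\ vu=\id_E\}.
\]
This quantity is small exactly when $Y$ contains a good and well
complemented copy of $E$. If $S:Y\to Z$ is an isomorphism and
$K=\|S\|\,\|S^{-1}\|$, then
\begin{equation}\label{eq:invariance}
 K^{-1}\gamma(E,Z)\le\gamma(E,Y)\le K\gamma(E,Z).
\end{equation}

A presentation gives no evident way to verify an upper bound on
$\gamma(E,Y)$, because the norm of $v$ is a supremum over all of $Y$. The
effective BAP reduces this to a finite-dimensional test, at the cost of a
constant factor.

\begin{lemma}\label{lem:enumeration}
Suppose that $Y$ has the $D$-effective BAP with constant $\lambda$. There is
a $D$-c.e.\ set $\mathcal S$ of triples $(q,N,C)$, with $q>1$ and $C>0$
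rational and $N\ge1$, such that
\[
 \gamma(\ell^q_N,Y)<C
 \quad\Longrightarrow\quad (q,N,C)\in\mathcal S
 \quad\Longrightarrow\quad \gamma(\ell^q_N,Y)\le\lambda C.
\]
\end{lemma}

\begin{proof}
Use the notation of Definition~\ref{def:ebap}. Since the $b_i$ are linearly
independent, they provide coordinates on each $B_n$. Put $(q,N,C)$ into
$\mathcal S$ if there are $n\ge1$ and rational matrices
\[
 u:\ell^q_N\to B_n,\qquad w:B_{g(n)}\to\ell^q_N
\]
with $wu=\id$ and $\|u\|\,\|w\|<C$. The equation is decidable, and the
inequality is $D$-semidecidable by Fact~\ref{fact:norms}. Hence
$\mathcal S$ is $D$-c.e.

Given such $n,u,w$, put $v=wT_n$. Then $vu=wu=\id$ and
$\|u\|\,\|v\|\le\lambda C$. This proves the second implication.

For the first, choose $u_0,v_0$ with $v_0u_0=\id$ and
$\|u_0\|\,\|v_0\|<C$. Fix $\delta>0$. By density there are $n$ and a
rational $u:\ell^q_N\to B_n$ with $\|u-u_0\|<\delta$. Having fixed $n$,
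choose a rational $w_0:B_{g(n)}\to\ell^q_N$ with
$\|w_0-v_0\restr B_{g(n)}\|<\delta$. Then
\[
 \|w_0u-\id\|\le\delta\,(\|u_0\|+\|v_0\|+\delta).
\]
For small $\delta$ the rational matrix $w_0u$ is invertible. Then
$w=(w_0u)^{-1}w_0$ is rational and $wu=\id$. Finally,
\[
 \|u\|\,\|w\|\le
 \frac{(\|u_0\|+\delta)(\|v_0\|+\delta)}
      {1-\delta\,(\|u_0\|+\|v_0\|+\delta)}<C
\]
when $\delta$ is sufficiently small.
\end{proof}

We now turn to lower bounds for $\gamma$. We state them as upper bounds on
traces, because traces add over the summands of a direct sum. The first
estimate is the usual type argument. Below, $\eps=(\eps_i)_{i<N}$ is a
vector of independent uniform signs.

\begin{lemma}\label{lem:type}
Let $1<q<t\le2$, and let $Z$ be a finite or countable $\ell^2$-sum of
spaces $L^{t_m}(\mu_m)$ with $t\le t_m\le2$. For all $u:\ell^q_N\to Z$ and
$v:Z\to\ell^q_N$,
\[
 |\tr(vu)|\le N^{1-(1/q-1/t)}\,\|u\|\,\|v\|.
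\]
\end{lemma}

\begin{proof}
Put $x_i=ue_i$, and let $x_{i,m}$ be its $m$th component. Since
$t\le t_m\le2$, Minkowski's integral inequality gives
\begin{align*}
 \Bigl(\E\Bigl\|\sum_i\eps_ix_{i,m}\Bigr\|^2\Bigr)^{1/2}
 &\le\Bigl\|\Bigl(\sum_i|x_{i,m}|^2\Bigr)^{1/2}\Bigr\|_{t_m}\\
 &\le\Bigl(\sum_i\|x_{i,m}\|^{t_m}\Bigr)^{1/t_m}
 \le\Bigl(\sum_i\|x_{i,m}\|^{t}\Bigr)^{1/t}.
\end{align*}
Take the $\ell^2$-norm in $m$ and use the triangle inequality in
$\ell^{2/t}$. This yields
\[
 \bigl(\E\|u\eps\|^2\bigr)^{1/2}
 \le\Bigl(\sum_i\|x_i\|^t\Bigr)^{1/t}\le N^{1/t}\|u\|.
\]
Since $\tr(vu)=\E\langle\eps,vu\eps\rangle$ and $\|\eps\|_{q'}=N^{1/q'}$,
we obtain $|\tr(vu)|\le N^{1/q'+1/t}\|u\|\,\|v\|$.
\end{proof}

When $t<q<2$, Theorem~\ref{thm:stable} shows that the obstruction must lie
in the projection, so we pass to the dual. The qualitative conclusion goes
back to Kadec and Pe\l czy\'nski \cite{KP}. The argument with random
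selectors is standard in the study of subspaces of $L^\sigma$ for
$\sigma>2$; compare \cite{JMST,NS}.

\begin{lemma}\label{lem:selectors}
Let $1<t<q<2$, and put
\[
 \kappa=\frac12\min\Bigl\{\frac1t-\frac1q,\ \frac1q-\frac12\Bigr\}.
\]
For all $u:\ell^q_N\to L^t(\mu)$ and $v:L^t(\mu)\to\ell^q_N$,
\[
 |\tr(vu)|\le2R_{t'}\,N^{1-\kappa}\,\|u\|\,\|v\|.
\]
\end{lemma}

\begin{proof}
Write $\sigma=t'$ and $s=q'$, so that $2<s<\sigma$. Regard $v^*$ as an
operator from $\ell^s_N$ to $L^\sigma(\mu)$, and put $f_i=v^*e_i$. Then
$\|f_i\|_\sigma\le\|v\|$. Moreover, since $\sigma\ge2$,
\begin{equation}\label{eq:square-function}
 \Bigl\|\Bigl(\sum_i|f_i|^2\Bigr)^{1/2}\Bigr\|_\sigma
 \le\bigl(\E\|v^*\eps\|_\sigma^\sigma\bigr)^{1/\sigma}
 \le N^{1/s}\|v\|.
\end{equation}

Put $\theta=N^{-1/2}$. Let $\xi=(\xi_i)_{i<N}$ have independent
coordinates, each equal to $1$ and to $-1$ with probability $\theta/2$, and
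to $0$ otherwise. Apply Theorem~\ref{thm:rosenthal} to the variables
$\xi_if_i(\omega)$ for each $\omega$, and take the $L^\sigma(\mu)$-norm. By
\eqref{eq:square-function},
\begin{equation}\label{eq:dual-side}
 \bigl(\E\|v^*\xi\|_\sigma^\sigma\bigr)^{1/\sigma}
 \le R_\sigma\bigl[(\theta N)^{1/\sigma}+\theta^{1/2}N^{1/s}\bigr]\|v\|.
\end{equation}
On the other hand, $\|\xi\|_q^q=\sum_i|\xi_i|$ has mean $\theta N$. As
$t<q$, Jensen's inequality gives
\begin{equation}\label{eq:primal-side}
 \bigl(\E\|u\xi\|_t^t\bigr)^{1/t}\le(\theta N)^{1/q}\|u\|.
\end{equation}
Now $\theta\tr(vu)=\E\langle v^*\xi,u\xi\rangle$, and
$\theta^{-1}(\theta N)^{1/q}=N(\theta N)^{-1/s}$. H\"older's inequality,
\eqref{eq:dual-side}, and \eqref{eq:primal-side} therefore give
\[
 |\tr(vu)|
 \le R_\sigma N\bigl[(\theta N)^{1/\sigma-1/s}+\theta^{1/2-1/s}\bigr]
 \|u\|\,\|v\|.
\]
We have $1/s-1/\sigma=1/t-1/q$ and $1/2-1/s=1/q-1/2$. Since
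$\theta N=\theta^{-1}=N^{1/2}$, each term in the brackets is at most
$N^{-\kappa}$.
\end{proof}

\begin{corollary}\label{cor:lower}
Let $p$ and $q$ both lie in $(1,2)$ or both lie in $(2,\infty)$, and let
$Z$ be an $L^p$-space. Put $R=R_{\max\{p,p'\}}$. Then
\[
 \gamma(\ell^q_N,Z)\ge\frac{N^{\kappa}}{2R},\qquad\text{where}\quad
 \kappa=\frac12\min\Bigl\{\Bigl|\frac1p-\frac1q\Bigr|,\
                          \Bigl|\frac1q-\frac12\Bigr|\Bigr\}.
\]
\end{corollary}

\begin{proof}
Let $u:\ell^q_N\to Z$ and $v:Z\to\ell^q_N$ satisfy $vu=\id$. Passing to
adjoints replaces $(p,q)$ by $(p',q')$ and leaves $\kappa$ and $R$
unchanged, so we may assume $p,q<2$. If $q=p$, use $\|u\|\,\|v\|\ge1$.
Otherwise use $\tr(vu)=N$ together with Lemma~\ref{lem:type} if $q<p$, and
with Lemma~\ref{lem:selectors} if $q>p$.
\end{proof}

\section{Coding a c.e.\ set into every basis}\label{sec:construction}

Fix a c.e.\ set $A$ with a computable enumeration
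$\varnothing=A_0\subseteq A_1\subseteq\cdots$. We say that $n$
\emph{enters at stage $s$} if $n\in A_s\setminus A_{s-1}$. The space $X_A$
will have one finite-dimensional summand for each $n$. This summand is
first presented as a fixed space $G_n$. If $n$ enters $A$, it is enlarged
to a space with a smaller exponent. The parameters are chosen so that no
other summand can then supply a well complemented copy of $G_n$.

Define rationals $3/2=q_0<q_1<\cdots<2$ by
\[
 \frac1{q_j}=\frac12+\frac1{j+6}.
\]
For $n\in\N$, put
\begin{equation}\label{eq:parameters}
 \kappa_n=\frac1{2(2n+8)^2},\qquad N_n=2^{\,n/\kappa_n},\qquad
 G_n=\ell^{q_{2n+1}}_{N_n}.
\end{equation}
Then $N_n$ is an integer and $N_n^{-\kappa_n}=2^{-n}$. Also,
\begin{equation}\label{eq:gaps}
 \min\Bigl\{\frac1{q_{2n}}-\frac1{q_{2n+1}},\
            \frac1{q_{2n+1}}-\frac1{q_{2n+2}},\
            \frac1{q_{2n+1}}-\frac12\Bigr\}\ge2\kappa_n.
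\end{equation}

If $n\notin A$, put $E_n=G_n$ and $J_n=\id$. If $n$ enters at stage $s$, use
Corollary~\ref{cor:search} to find $M_n$ and a rational
$J_n:G_n\to\ell^{q_{2n}}_{M_n}$ with
\begin{equation}\label{eq:late-embedding}
 (1-2^{-s})\|x\|\le\|J_nx\|\le(1+2^{-s})\|x\|\qquad(x\in G_n),
\end{equation}
and put $E_n=\ell^{q_{2n}}_{M_n}$. Define
\[
 X_A=\Bigl(\bigoplus_{n\in\N}E_n\Bigr)_{\ell^2}.
\]

\begin{lemma}\label{lem:presentation}
The space $X_A$ is uniformly convex. It has a computable presentation in
which it has an $A$-computable $1$-unconditional basis.
\end{lemma}

\begin{proof}
For $1<q\le2$, every $L^q$-space satisfies
\[
 \|x+y\|^2+\|x-y\|^2\ge2\|x\|^2+2(q-1)\|y\|^2;
\]
see \cite{BCL}. All our exponents are at least $3/2$. Summing over $n$
gives $\|x+y\|^2+\|x-y\|^2\ge2\|x\|^2+\|y\|^2$ in $X_A$, which implies
uniform convexity.

For $i<N_n$, put $c_{n,i}=J_ne_i\in E_n$. For $s\ge1$ and $j\in\N$, let
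$d_{n,s,j}$ be the $j$th unit vector of $E_n$ if $n$ enters at stage $s$
and $j<M_n$, and let $d_{n,s,j}=0$ otherwise. These vectors span $E_n$
whether or not $n\in A$. List all the $c_{n,i}$ and $d_{n,s,j}$ in a single
sequence, using a computable enumeration of their indices.

The norm of a rational combination is the Euclidean norm of the norms of
its finitely many components. It therefore suffices to compute, uniformly
in $n$, the norm of
\[
 y=J_nx+\sum_{s,j}a_{s,j}d_{n,s,j}\in E_n,
\]
where $x\in G_n$ is rational and the sum is a finite rational combination.
Given $k$, choose $s_0$ larger than every $s$ occurring in the sum and so
large that $2^{-s_0}\|x\|_{G_n}<2^{-k-1}$.

If $n\in A_{s_0}$, we can compute $M_n$ and $J_n$. We then know $y$ as a
rational vector of $\ell^{q_{2n}}_{M_n}$ and can compute its norm. If
$n\notin A_{s_0}$, every $d_{n,s,j}$ in the sum vanishes, so $y=J_nx$.
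Either $J_n=\id$, or \eqref{eq:late-embedding} holds for some $s>s_0$. In
both cases
\[
 \bigl|\,\|y\|-\|x\|_{G_n}\bigr|<2^{-k-1},
\]
and an approximation of $\|x\|_{G_n}$ within $2^{-k-1}$ is an approximation
of $\|y\|$ within $2^{-k}$. Thus the presentation is computable.

The unit vectors of $E_0,E_1,\ldots$, listed in order, form a
$1$-unconditional basis of $X_A$. Using $A$, we can decide whether $n$ ever
enters and, if it does, find the stage $s$ and the dimension $M_n$. The
unit vectors of $E_n$ are the $c_{n,i}$ if $n\notin A$, and the $d_{n,s,j}$
with $j<M_n$ otherwise. Hence this basis is $A$-computable.
\end{proof}

The next lemma shows that $A$ is recorded, up to a finite set, in the
isomorphism type of $X_A$.

\begin{lemma}\label{lem:coding}
Put $R=\sup_{2<\sigma\le3}R_\sigma$. If $n\notin A$, then
$\gamma(G_n,X_A)=1$. If $n\in A$, then
\[
 \gamma(G_n,X_A)\ge\frac{2^n}{2R(n+1)+1}.
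\]
\end{lemma}

\begin{proof}
If $n\notin A$, then $G_n=E_n$ is a summand of $X_A$. Suppose $n\in A$, and
let $u:G_n\to X_A$ and $v:X_A\to G_n$ satisfy $vu=\id$. Let $P_m$ be the
coordinate projection onto $E_m$, and put $Q=\id-\sum_{m\le n}P_m$. These
projections are contractive, and
\begin{equation}\label{eq:trace-sum}
 N_n=\tr(vu)=\sum_{m\le n}\tr(vP_mu)+\tr(vQu).
\end{equation}

For $m\le n$, the exponent of $E_m$ is $q_j$ for some $j\le2n$; for $m=n$
this is where we use $n\in A$. Its conjugate lies in $(2,3]$. By
Lemma~\ref{lem:selectors}, \eqref{eq:parameters}, and \eqref{eq:gaps},
\[
 |\tr(vP_mu)|\le2R\,N_n2^{-n}\,\|u\|\,\|v\|.
\]
For $m>n$, the exponent of $E_m$ lies in $[q_{2n+2},2)$.
Lemma~\ref{lem:type}, applied to the range of $Q$ with $t=q_{2n+2}$, gives
\[
 |\tr(vQu)|\le N_n2^{-n}\,\|u\|\,\|v\|.
\]
Substituting in \eqref{eq:trace-sum} yields
$2^n\le(2R(n+1)+1)\|u\|\,\|v\|$.
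\end{proof}

\begin{theorem}\label{thm:main-ebap}
If a Banach space isomorphic to $X_A$ has the $D$-effective BAP, then
$A\le_TD$.
\end{theorem}

\begin{proof}
Let $Y$ be such a space. Take $K$ as in \eqref{eq:invariance} for an
isomorphism between $Y$ and $X_A$, and take $\lambda$ and $\mathcal S$ as in
Lemma~\ref{lem:enumeration}. Fix a rational $C>K$.

If $n\notin A$, then $\gamma(G_n,Y)\le K<C$, so
$(q_{2n+1},N_n,C)\in\mathcal S$. By Lemma~\ref{lem:coding}, there is $n_0$
such that every $n\in A$ with $n\ge n_0$ satisfies
\[
 \gamma(G_n,Y)\ge\frac{2^n}{K(2R(n+1)+1)}>\lambda C.
\]
For these $n$ the triple does not belong to $\mathcal S$. Consequently,
\[
 n\notin A\iff(q_{2n+1},N_n,C)\in\mathcal S\qquad(n\ge n_0).
\]
The complement of $A$ is therefore $D$-c.e. Since $A$ is c.e., it follows
that $A\le_TD$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Uniform convexity and part (i) are Lemma~\ref{lem:presentation}. Part (ii)
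follows from Fact~\ref{fact:basis-ebap} and Theorem~\ref{thm:main-ebap}.
\end{proof}

\section{Bases of Lebesgue spaces}\label{sec:lebesgue}

In an $L^p$-space, the well complemented copies of $\ell^q_N$ with $q$ away
from $2$ locate $p$ from both sides. Together with
Fact~\ref{fact:basis-ebap}, the following result proves
Theorem~\ref{thm:exponent}.

\begin{theorem}\label{thm:exponent-ebap}
Let $1<p<\infty$. If a Banach space isomorphic to an infinite-dimensional
$L^p$-space has the $D$-effective BAP, then $p$ is $D$-computable.
\end{theorem}

\begin{proof}
We may assume $p\ne2$. Let $Y$ be the given space and $Z$ the $L^p$-space.
Take $K$ as in \eqref{eq:invariance}, and take $\lambda$ and $\mathcal S$ as
in Lemma~\ref{lem:enumeration}. Fix a rational $C>K$ and a compact rational
interval $I\subseteq(1,\infty)\setminus\{2\}$ with $p$ in its interior.

Given $k\ge1$, use $D$ to search for $r_k\in I\cap\Q$ with
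$(r_k,2^k,C)\in\mathcal S$. To see that the search terminates, put $N=2^k$.
Since $Z$ is infinite-dimensional, it contains $N$ disjointly supported
unit vectors. They span a $1$-complemented isometric copy of $\ell^p_N$.
Comparing the $\ell^p$- and $\ell^q$-norms on $\F^N$ gives
\[
 \gamma(\ell^q_N,Y)\le K\,N^{|1/p-1/q|}.
\]
The right side is less than $C$ for every rational $q$ sufficiently close to
$p$, and each such $q$ has $(q,N,C)\in\mathcal S$.

The rational $r_k$ that we find satisfies
$\gamma(\ell^{r_k}_{N},Z)\le K\lambda C$. Take $R$ as in
Corollary~\ref{cor:lower}, and fix an integer
$L\ge2\log_2(2RK\lambda C)$. That corollary gives
\[
 \min\Bigl\{\Bigl|\frac1p-\frac1{r_k}\Bigr|,\
            \Bigl|\frac1{r_k}-\frac12\Bigr|\Bigr\}\le\frac Lk.
\]
The second entry is bounded away from zero, because $r_k\in I$. Hence
$|1/p-1/r_k|\le L/k$ for all $k$ beyond some fixed $k_0$. The sequence
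$(r_k)$ is $D$-computable, so $1/p$, and therefore $p$, is $D$-computable.
\end{proof}

For the converse we use the following theorem relativized to an oracle; the
relativization is routine. The \emph{standard presentation} of $L^p[0,1]$
consists of the indicators of rational intervals. It is $D$-computable
whenever $p$ is.

\begin{theorem}[Clanin--McNicholl--Stull \cite{CMS}]\label{thm:cms}
If $p\ge1$ is computable, then there is a computable surjective linear
isometry from the standard presentation of $L^p[0,1]$ to any computable
presentation of $L^p[0,1]$.
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor:lp}]
A computable presentation exists by Theorem~\ref{thm:xz}; fix any one. If
$D$ computes a basis in it, then $D$ computes $p$ by
Theorem~\ref{thm:exponent}. Conversely, suppose that $D$ computes $p$. Then
both our presentation and the standard one are $D$-computable. The Haar
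system is a monotone basis consisting of rational step functions. Its image
under the $D$-computable isometry supplied by Theorem~\ref{thm:cms} is a
$D$-computable monotone basis in our presentation.
\end{proof}

For a c.e.\ set $A$, the real $p=\frac32-\sum_{n\in A}4^{-n-1}$ lies in
$(1,2)$, is right-c.e., and has the same Turing degree as $A$. Thus every
c.e.\ degree also occurs as the least degree of a basis of a computable
Lebesgue space. We can now say exactly which Lebesgue spaces have computable
bases up to isomorphism.

\begin{corollary}\label{cor:classification}
Let $1\le p<\infty$, and let $Z$ be an infinite-dimensional separable
$L^p$-space. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The real $p$ is computable.
\item $Z$ is isomorphic to a computable Banach space with a computable
monotone basis.
\item $Z$ is isomorphic to a computable Banach space with a computable
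Schauder basis.
\item $Z$ is isomorphic to a Banach space with the effective BAP.
\end{enumerate}
\end{corollary}

\begin{proof}
Classically, $Z$ is isomorphic to $\ell^p$ or to $L^p[0,1]$. If $p$ is
computable, the unit vectors and the Haar system are computable monotone
bases in the standard presentations. Thus (i) implies (ii). Clearly (ii)
implies (iii), and (iii) implies (iv) by Fact~\ref{fact:basis-ebap}.
Finally, (iv) implies (i) by Theorem~\ref{thm:exponent-ebap}, the case
$p=1$ being trivial.
\end{proof}

\section{An upper bound for the approximation property}\label{sec:upper}

When $A$ is the halting set, Theorem~\ref{thm:main-ebap} shows that
$\varnothing'$ can be necessary for the effective BAP of a computable
space. We finish by showing that it is always sufficient, so that theorem
is optimal. The upper bound concerns the approximation property only; we do
not claim that $\varnothing'$ computes a basis whenever one exists.

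\begin{theorem}\label{thm:upper}
Every infinite-dimensional computable Banach space with the BAP has the
$\varnothing'$-effective BAP.
\end{theorem}

\begin{proof}
Let $Y$ be such a space. By the Effective Independence Lemma of
\cite{PER}, it has a linearly independent computable presentation $(b_i)$.
Put $B_n=\spn\{b_i:i<n\}$. Let $(S_j)$ be finite-rank operators converging
pointwise to the identity, and fix a rational
$\lambda\ge2+\sup_j\|S_j\|$. Call a pair $(n,m)$ with $1\le n\le m$
\emph{good} if some $T:Y\to B_m$ has $\|T\|\le\lambda$ and
$T\restr B_n=\id$.

Every $n\ge1$ belongs to a good pair. Indeed, fix a bounded projection $P$
of $Y$ onto $B_n$. Pointwise convergence is uniform on the unit ball of
$B_n$, so $\|(\id-S_j)P\|<1$ for some $j$. Since $\bigcup_mB_m$ is dense, a
small perturbation $S$ of $S_j$ has range in some $B_m$ with $m\ge n$ and
satisfies $\|S\|\le\lambda-1$ and $\|(\id-S)P\|<1$. Then
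$T=S+(\id-S)P$ witnesses that $(n,m)$ is good.

For $k\ge m$, let $c(n,m,k)$ be the least norm of an operator $B_k\to B_m$
that is the identity on $B_n$. The coordinate projection of $B_k$ onto
$B_n$ is one such operator, and its norm is computable. Comparing the norms
of $B_k$ and $B_m$ with the Euclidean norms by Fact~\ref{fact:norms}, we can
therefore compute a box containing the matrix entries of every minimizer.
The operator norm is a computable function of the free entries, so its
minimum $c(n,m,k)$ over this box is a computable real, uniformly in
$n,m,k$.

We claim that $(n,m)$ is good if and only if $c(n,m,k)\le\lambda$ for all
$k\ge m$. One direction follows by restriction. For the other, choose a
minimizer on each $B_k$. Since $B_m$ is finite-dimensional, a subsequence
converges at every $b_i$. Its limit has norm at most $\lambda$ on
$\bigcup_kB_k$ and extends to the required operator on $Y$.

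Goodness is thus a $\Pi^0_1$ condition. Hence $\varnothing'$ computes the
function $g$ that sends each $n\ge1$ to the least $m$ with $(n,m)$ good.
With $g(0)=0$, the data $(b_i)$, $g$, and $\lambda$ satisfy
Definition~\ref{def:ebap}.
\end{proof}

\end{document}
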